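\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[scale=.72]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\newtheorem*{question}{Question}

\newcommand{\es}{\mathbb{S}^2}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title{Dense colorings and the axiom of choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holmsen and Lee asked for the least number of parts in a partition of the sphere $\es$ into dense sets, none of which contains two orthogonal points. We show that the answer depends on the axioms of set theory. With the axiom of choice, six parts suffice. For Borel partitions, and for all partitions in Solovay's model, the answer is exactly eight. The lower bound comes from a general theorem: on $\es$ and in $\RR^d$, a Borel coloring with dense classes gives rise to a multi-fold coloring, with multiplicity equal to the dimension. As an application, we find finite sets of forbidden distances in the plane for which the axiom of choice saves a constant fraction of the colors in a dense coloring.
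\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-coloring} of the unit sphere $\es\subset\RR^3$ is a partition $\es=S_1\cup\dots\cup S_k$ into \emph{color classes}. It is \emph{orthogonal} if no class contains two points $u,v$ with $u\cdot v=0$. Four colors are necessary, and four suffice: use one color for each pair of opposite open octants, and distribute the boundary arcs as in \cite[Section 1]{HL}. We fix this \emph{octahedral} coloring throughout. Its classes $O_1,\dots,O_4$ are Borel sets, and we write $o(x)=i$ for $x\in O_i$.

Holmsen and Lee \cite{HL} proved that an orthogonal 4-coloring whose classes all have interior points must be of this form, up to a rotation and the treatment of the boundaries. They then turned to the opposite extreme. Call a coloring \emph{dense} if each of its classes is dense in the whole space.

\begin{question}[Holmsen--Lee]
How many colors does a dense orthogonal coloring of $\es$ require?
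\end{question}

A construction of Baek, reported in \cite[Section 4.2]{HL}, uses nine colors. Our first result lowers this number. We work in ZFC unless we say otherwise.

\begin{theorem}\label{six}
There is a dense orthogonal $6$-coloring of $\es$.
\end{theorem}

The construction uses the axiom of choice, and this cannot be avoided. We call a coloring \emph{regular} if, for every circle $C$, each set $S_j\cap C$ has the Baire property in $C$. Colorings with Borel classes are regular.

\begin{theorem}\label{eight}
Every regular dense orthogonal coloring of $\es$ has at least eight colors. There is a dense orthogonal $8$-coloring with Borel classes.
\end{theorem}

The proof of Theorem \ref{eight} takes place in ZF with the axiom of dependent choice (DC). In Solovay's model \cite{Sol}, DC holds and every set of reals has the Baire property, so every coloring is regular. Shelah \cite{She} showed that a model with these two properties exists provided only that ZF is consistent. Hence we obtain the following.

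\begin{cor}\label{indep}
If\/ {\rm ZF} is consistent, then {\rm ZF+DC} does not determine the answer to the question of Holmsen and Lee. The answer is at most six under the axiom of choice. It is exactly eight if every set of reals has the Baire property.
\end{cor}

Lebesgue measurability of the classes is a strictly weaker restriction than regularity in its effect on the number of colors.

\begin{theorem}\label{meas}
The least number of colors in a dense orthogonal coloring of $\es$ with Lebesgue measurable classes is six or seven.
\end{theorem}

The mechanism behind Theorem \ref{eight} is not special to the sphere. Let $X$ be either $\es$, where two points are \emph{adjacent} if they are orthogonal, or $\RR^d$ with $d\ge2$, where two points are adjacent if their distance lies in a fixed finite non-empty set $D\subset(0,\infty)$. Put $d=2$ in the first case. A set is \emph{independent} if it contains no adjacent pair, and a coloring is \emph{proper} if its classes are independent.

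\begin{theorem}\label{fold}
Suppose that $X$ has a regular dense proper $k$-coloring. Then there are open independent sets $U_1,\dots,U_k\subset X$ such that the points lying in at least $d$ of them form a dense set.
\end{theorem}

So a regular dense coloring of the plane needs enough colors to cover the plane twice, apart from a nowhere dense set. With choice, the cost of density is only additive.

\begin{theorem}\label{plane}
Let $D\subset(0,\infty)$ be a finite non-empty set whose squares are linearly independent over $\QQ$. Suppose that $\RR^2$ has a proper $m$-coloring in which the interiors of the classes have a dense union. Then $\RR^2$ has a dense proper $(m+4)$-coloring.
\end{theorem}

\begin{cor}\label{planecor}\leavevmode
\begin{enumerate}[\rm(a)]
\item For $D=\{1\}$, the plane has a dense proper $11$-coloring, and every regular dense proper coloring has at least nine colors.
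\item For arbitrarily large $k$, there is a finite set $D$ for which the plane has a dense proper $k$-coloring, while every regular dense proper coloring has at least $1.3\,k$ colors.
\end{enumerate}
\end{cor}

Theorem \ref{six} is proved in Section \ref{Psix}. Theorem \ref{fold} is proved in Section \ref{Pfold}, and we use it to prove Theorem \ref{eight} in Section \ref{Peight}. Sections \ref{Pmeas} and \ref{Pplane} treat measurable colorings and the plane. Section \ref{final} lists what remains open.

\bigskip
\noindent{\bf\em Remarks and historical notes.}
Non-Archimedean valuations were used to color projective planes by Hales and Straus \cite{HS}, and were applied to orthogonality by Godsil and Zaks \cite{GZ}. Baek's construction starts from the three sets on which a single coordinate has the largest absolute value. We keep these three sets. Our saving comes from the fact that the conflicts they create, together with those of a fourth such set, form a bipartite graph.

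Shelah and Soifer \cite{SS} suggested that the chromatic number of the plane might depend on the axioms of set theory. They, and later Payne \cite{Pay}, gave examples of such dependence in graphs whose edges are selected by arithmetic conditions. For the full unit distance graph, recent work shows that arbitrary colorings can be replaced by measurable ones. This is due to OpenAI \cite{OAI} in the plane, to Davies \cite{Dav} in dimensions at least four, and to Koshelev, Kupavskii and Voronov \cite{KKV} in dimension three. Corollaries \ref{indep} and \ref{planecor}(b) show that choice does matter for full distance graphs when the classes are required to be dense.

Dense colorings of $\RR^d$ have been studied by Didin and Voronov \cite{DV}. We claim no priority for the idea of producing a dense coloring from a multi-fold one, which appears in Section \ref{borel}; Theorem \ref{fold} is its converse. Placing auxiliary points in dense color classes is a device used by Cherkashin and Voronov \cite{CV}. Our use of density points follows Falconer \cite{Fal}, and Observation \ref{lune} is a version of the dominating sets of \cite{HL}.

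\section{Proof of Theorem \ref{six}}\label{Psix}

We use the standard consequence of the axiom of choice that a non-Archimedean absolute value on a field extends to every larger field. Let $\nu$ be an extension to $\RR$ of the $5$-adic absolute value on $\QQ$. Its residue field $\kappa=\{\nu\le1\}/\{\nu<1\}$ contains $\FF_5$.

Given $x\in\es$, divide $x$ by a coordinate on which $\nu$ is largest and reduce the result to $\kappa^3$. This defines a point $\pi(x)$ of the projective plane over $\kappa$. For a point $q$ of this plane, or of $\es$, we write $q^\perp$ for the set of points orthogonal to $q$.

\begin{obs}\label{red}
If $x\cdot y=0$, then $\pi(x)\cdot\pi(y)=0$. If $u$ has coordinates in $\FF_5$, then the directions of integer vectors that lie in $\pi^{-1}(u)$ are dense in $\es$.
\end{obs}

The first statement holds because reduction is a ring homomorphism. The second holds because every translate of the lattice $5\mathbb Z^3$ has a dense set of directions.

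Put
\[
q_1=(1,0,0),\quad q_2=(0,1,0),\quad q_3=(0,0,1),\quad q_4=(1,1,1),
\]
regarded as projective points over $\kappa$, and let $L_i=q_i^\perp$. Note that $q_i\cdot q_i\ne0$ and that $q_4$ lies on none of the four lines. For $i\le3$, each $u\in L_i$ is therefore orthogonal to exactly one point $u'\in L_4$, namely $u'=u\times q_4$, and the map $u\mapsto u'$ is injective on $L_i$.

The line $L_4$ has six points over $\FF_5$. Choose a function $s_4\colon L_4\to\{5,6\}$ which takes each value at three of them. For $i\le 3$ define $s_i\colon L_i\to\{5,6\}$ by $s_i(u)=11-s_4(u')$. Color $x\in\es$ by the first rule that applies.
\begin{enumerate}[(1)]
\item If $\pi(x)=q_i$, use the color $i$.
\item If $x\in O_i$ and $\pi(x)\in L_i$, use the color $s_i(\pi(x))$.
\item Otherwise use the color $o(x)$.
\end{enumerate}

\begin{claim}
This coloring is orthogonal.
\end{claim}

\begin{proof}
Let $x\cdot y=0$, and suppose that both points have a color $i\le4$. They cannot both fall under rule (3), so we may assume $\pi(x)=q_i$. Then $\pi(y)\in L_i$. Since $q_i\notin L_i$, rule (1) does not give $y$ the color $i$. Neither does rule (3), because a point of $O_i$ with residue in $L_i$ never reaches that rule.

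Suppose next that both points have the same color in $\{5,6\}$. Then both fall under rule (2), say $x\in O_i$ and $y\in O_j$. We have $i\ne j$, so assume $i<j$. If $j=4$, then $\pi(y)=\pi(x)'$, and the colors differ by the definition of $s_i$.

If $j\le3$, let $l$ be the remaining index in $\{1,2,3\}$. The $i$-th coordinate of $\pi(x)$ is zero. Its other coordinates are non-zero, since rule (1) did not apply. Likewise, only the $j$-th coordinate of $\pi(y)$ is zero. Hence $\pi(x)\cdot\pi(y)=\pi(x)_l\,\pi(y)_l\neq0$, which contradicts Observation \ref{red}.
\end{proof}

The colors $1,\dots,4$ are dense by Observation \ref{red}. Each $L_i$ has at least four points over $\FF_5$ other than $q_1,\dots,q_4$. Since $u\mapsto u'$ is injective, $s_i$ takes both values on these points. Thus the colors $5$ and $6$ are dense in the interior of every $O_i$, and Theorem \ref{six} follows.

\section{Proof of Theorem \ref{fold}}\label{Pfold}

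Let $X=S_1\cup\dots\cup S_k$ be a regular dense proper coloring. We will construct the sets $U_j$ from the colors that occur on circles.

We first fix a field of tangent lines $\xi$ on a dense open set $X'\subset X$. If $X=\RR^d$, let $X'=X$, and let $\xi(x)$ be the direction of the last basis vector $e_d$. If $X=\es$, let $X'=\es\setminus\{\pm e_3\}$, and let $\xi(x)$ be tangent to the meridian through $x$.

An open circular arc $\alpha$ is a \emph{$j$-arc} if $S_j\cap\alpha$ is comeager in $\alpha$. By regularity and the Baire category theorem, every open arc contains a $j$-arc for some $j$. Let $E_j$ be the set of $x\in X'$ for which there are $j$-arcs $\alpha_n$ and points $x_n\in\alpha_n$ such that $x_n\to x$ and the tangent of $\alpha_n$ at $x_n$ tends to $\xi(x)$. The set $E_j$ is closed in $X'$. Let $U_j$ be its interior.

\begin{claim}\label{cover}
Every $x\in X'$ lies in at least $d$ of the sets $E_j$.
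\end{claim}

\begin{proof}
Let $i_1,\dots,i_{d-1}$ be any colors. It is enough to find another color $j$ with $x\in E_j$.

There are circles which miss the colors $i_1,\dots,i_{d-1}$ and pass arbitrarily close to $x$ with tangent arbitrarily close to $\xi(x)$. On $\es$, take $q^\perp$, where $q\in S_{i_1}$ is close to a pole of the meridian through $x$. In $\RR^d$, fix $\delta\in D$ and choose $q_s\in S_{i_s}$ close to $x+\delta e_s$ for $s=1,\dots,d-1$. The spheres of radius $\delta$ about the points $x+\delta e_s$ meet transversally in a circle through $x$ with tangent $e_d$. So the spheres of radius $\delta$ about the points $q_s$ meet in a nearby circle, as required.

On each such circle, the union of the $j$-arcs with $j\notin\{i_1,\dots,i_{d-1}\}$ is dense. Take a sequence of these circles and pass to a subsequence along which $j$ is constant. This gives $x\in E_j$.
\end{proof}

Each set $E_j\setminus U_j$ is nowhere dense. By Claim \ref{cover}, the points lying in at least $d$ of the sets $U_j$ are therefore dense in $X$. The next claim completes the proof.

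\begin{claim}
Each $U_j$ is independent.
\end{claim}

\begin{proof}
Suppose that $x,y\in U_j$ are adjacent. Then $\Phi(x,y)=0$, where $\Phi(u,v)=u\cdot v$ on the sphere, and $\Phi(u,v)=|u-v|^2-\delta^2$ for some $\delta\in D$ in $\RR^d$. By moving the pair with a small rotation, we may assume that $x_3y_3\ne0$ in the first case and that $x_d\ne y_d$ in the second. In both cases this says that the derivative of $\Phi(\cdot,y)$ along $\xi(x)$ and the derivative of $\Phi(x,\cdot)$ along $\xi(y)$ are non-zero.

Choose a $j$-arc $\alpha$ through a point $x'$ close to $x$, with tangent close to $\xi(x)$. Choose $y'\in U_j$ close to $y$ with $\Phi(x',y')=0$. The implicit function theorem gives a neighborhood $V$ of $y'$ and a smooth map $\tau\colon V\to\alpha$ such that $\Phi(\tau(v),v)=0$. Moreover, the derivative of $\tau$ along $\xi(y')$ is non-zero.

Since $y'\in E_j$, there is a short $j$-arc $\beta\subset V$ along which the derivative of $\tau$ does not vanish. Then $\tau$ maps $\beta$ homeomorphically onto an open subarc of $\alpha$. Both $S_j$ and $\tau^{-1}(S_j)$ are comeager in $\beta$, so they have a common point $v\in\beta$. Now $v$ and $\tau(v)$ are adjacent points of $S_j$, a contradiction.
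\end{proof}

\section{Proof of Theorem \ref{eight}}\label{Peight}

\subsection{The lower bound}
Suppose that there is a regular dense orthogonal coloring with at most seven colors. By Theorem \ref{fold}, after adding empty sets if needed, we have open independent sets $U_1,\dots,U_7$ such that the points lying in at least two of them are dense. We call such points \emph{double}. Let $F_j$ be the closure of $U_j$. Then:
\begin{enumerate}[(i)]
\item every point of $\es$ lies in at least two of the sets $F_j$;
\item no point of $F_j$ is orthogonal to a point of $U_j$.
\end{enumerate}
Statement (ii) holds because such a pair could be moved into $U_j$ by a small rotation.

A \emph{lune} is a set $W=\{u\in\es: u\cdot x_0<0<u\cdot x_1\}$, where $x_0,x_1\in\es$ and $x_0\ne\pm x_1$. If its two vertices are taken as poles, then $W$ is a union of open meridians. Its \emph{equatorial arc} divides it into two open triangles $W^+$ and $W^-$. Every point of $W^+$ is orthogonal to a point of $W^-$ on the same meridian, and conversely.

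\begin{obs}\label{lune}
For every connected set $K\subset\es$ with more than one point, there is a lune which is disjoint from each $F_j$ that contains $K$.
\end{obs}

\begin{proof}
Choose $x_0,x_1\in K$ with $x_0\ne\pm x_1$, and let $W$ be the corresponding lune. By connectedness, each point of $W$ is orthogonal to a point of $K$. If $K\subset F_j$, then $W$ misses $U_j$ by (ii). Since $W$ is open, it also misses $F_j$.
\end{proof}

\begin{claim}
Some three of the sets $F_j$ contain a common connected set with more than one point.
\end{claim}

\begin{proof}
Suppose not, and let $Y$ be the set of points lying in at least three of the $F_j$. Then $Y$ is a finite union of compact totally disconnected sets, so it has dimension at most zero. Consequently $\es\setminus Y$ is connected and dense \cite[Chapters II and IV]{HW}.

Each point of $\es\setminus Y$ lies in exactly two of the $F_j$. Since these sets are closed, (i) shows that the pair of indices is locally constant on $\es\setminus Y$, and hence constant. Thus $F_j=\es$ for some $j$, which contradicts (ii).
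\end{proof}

After renumbering, we therefore have a lune $W$ which misses $F_5\cup F_6\cup F_7$. For a double point $u\in W$, let $P(u)=\{j:u\in U_j\}$. By (i) and (ii), whenever $w\in W$ is orthogonal to $u$ we have
\begin{equation}\label{pair}
|P(u)|=2\qquad\text{and}\qquad P(u)=\{1,2,3,4\}\setminus\{j:w\in F_j\}.
\end{equation}

\begin{claim}
The function $P$ is constant on the double points of $W^+$, and also on those of $W^-$.
\end{claim}

\begin{proof}
Let $u$ be any point of $W^+\cup W^-$, and let $w\in W$ be orthogonal to it. Choose $v_0\in W\cap w^\perp$ with $v_0\ne\pm u$. Then $w$ is parallel to $u\times v_0$. Fix a double point $v\in W$ sufficiently close to $v_0$. For each $u_1$ sufficiently close to $u$, one of the two unit vectors parallel to $u_1\times v$ lies in $W$. If $u_1$ is double, then \eqref{pair} gives $P(u_1)=P(v)$.

So $P$ is constant on the double points near $u$. The claim follows because the double points are dense and each triangle is connected.
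\end{proof}

Denote the two values by $P^+$ and $P^-$. The closure of $W^\pm$ lies in $F_j$ for each $j\in P^\pm$. By \eqref{pair}, the pairs $P^+$ and $P^-$ are disjoint. Hence the equatorial arc of $W$ lies in $F_1\cap F_2\cap F_3\cap F_4$.

Observation \ref{lune} now gives a lune $Z$ which misses $F_1\cup\dots\cup F_4$. Take a double point $u\in Z^+$ and a point $w\in Z^-$ orthogonal to it. Then $u$ lies in two of $U_5,U_6,U_7$, and $w$ lies in two of $F_5,F_6,F_7$. This contradicts (ii), and the lower bound is proved.

\subsection{A Borel coloring}\label{borel}
Let $\Lambda\subset\es$ be the set of directions of integer vectors. We first color $\Lambda$ by a parity argument in the manner of \cite{GZ}. Represent a point of $\Lambda$ by a primitive integer vector $x$.
\begin{itemize}
\item If all three coordinates are odd, use the color $4$.
\item If only $x_j$ is odd, use the color $j$.
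\item If exactly two coordinates $x_j,x_l$ are odd, where $j<l$, use the color $j$ when $x_jx_l\equiv1\pmod4$, and the color $l$ otherwise.
\end{itemize}
Two vectors of color $4$ have an odd dot product. Two vectors $x,y$ of a color $j\le3$ also have an odd dot product, unless they share a second odd position $l$. In that case $x_jx_l\equiv y_jy_l\pmod4$, and so $x\cdot y\equiv2x_jy_j\equiv2\pmod4$. Thus the four classes are independent.

Each class is dense, since it contains the directions of all vectors in a non-zero coset of $2\mathbb Z^3$. Each is also countable and antipodally symmetric. Split it into two dense symmetric sets, by running through a countable base of $\es$ and choosing two unused antipodal pairs at each step. This gives a coloring $g\colon\Lambda\to\{1,\dots,8\}$ with dense independent classes and with $g(-q)=g(q)$.

A point $x\notin\Lambda$ is orthogonal to at most one antipodal pair in $\Lambda$, because $\Lambda$ is closed under normalized cross products. If there is such a pair and its color is $o(x)$, give $x$ the color $o(x)+4$. Otherwise give it the color $o(x)$.

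By construction, no point outside $\Lambda$ has the color of a neighbor in $\Lambda$. Two points outside $\Lambda$ with the same color lie in the same $O_i$, so they are not orthogonal. Finally, the classes are Borel, since we have altered $o$ only by means of countably many points and great circles. This proves Theorem \ref{eight}.

The only choices made in Sections \ref{Pfold} and \ref{Peight} are those of sequences and those in the Baire category theorem and the elementary dimension theory of compact metric spaces. DC suffices for all of them, which justifies Corollary \ref{indep}.

\section{Proof of Theorem \ref{meas}}\label{Pmeas}

\subsection{Seven colors suffice}
We keep $\kappa$, $\pi$ and $\Lambda$, but now let $q_1,\dots,q_4$ be the points
\[
(1,1,1),\quad(1,-1,-1),\quad(-1,1,-1),\quad(-1,-1,1),
\]
and put $L_i=q_i^\perp$. All products $q_i\cdot q_j$ are non-zero in $\kappa$, and no three of the lines $L_i$ are concurrent. Let $H$ be the graph on the disjoint union of the four lines in which $u\in L_i$ is joined to $w\in L_j$ when $i\neq j$ and $u\cdot w=0$. Each vertex has exactly one neighbor on each of the other three lines.

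The graph $H$ contains no $K_4$. Indeed, consider four pairwise orthogonal projective points. If all four are self-orthogonal, they coincide, since a non-degenerate form in dimension three does not vanish on a plane. Otherwise three of them lie on a line on which the form is non-degenerate. On such a line each point is orthogonal to only one point, so these three coincide. In both cases a $K_4$ would make three of the $L_i$ concurrent. By Brooks' theorem and compactness, $H$ has a proper coloring $s$ with the colors $5,6,7$.

The residues of the real numbers $2^{1/2^n}$ are roots of unity of order $2^{n+2}$. So $H$ has infinitely many vertices defined over finite subfields of $\kappa$. These vertices lie in finite components, so $H$ has infinitely many components, and each meets all four lines. By permuting the colors on twelve of them, we may assume that $s$ takes all three values on every $L_i$.

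Put $Q_i=\Lambda\cap\pi^{-1}(q_i)$, and give the points of $Q_i$ the color $i$. If $x\in O_i$ is orthogonal to a point of $Q_i$, give it the color under $s$ of the vertex $\pi(x)\in L_i$. Such an $x$ lies in no $Q_j$, because $q_j\notin L_i$. Give every other point the color $o(x)$.

Each $Q_i$ is independent, and all its neighbors in $O_i$ have been recolored. Orthogonal points with colors above $4$ correspond to adjacent vertices of $H$. So the coloring is orthogonal. It agrees with $o$ outside a null set, so it is measurable.

The colors $1,\dots,4$ are dense by Observation \ref{red}. For the other three, it suffices to show that for each $u\in L_i$, the points with residue $u$ that are orthogonal to a point of $Q_i$ are dense. Let $q$ be a primitive integer vector with direction in $Q_i$, so that $\nu(q_3)=1$. Choose real lifts $x_1,x_2$ of the first two coordinates of $u$, and solve $q\cdot x=0$ for $x_3$. Then $x$ reduces to $u$. The lifts may be changed by any rationals of absolute value $\nu<1$, so the resulting directions are dense in $q^\perp$. Since $Q_i$ is dense, we are done.

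\subsection{Six colors are needed}
Write $B(x,\rho)$ for the open cap with center $x$ and radius $\rho$. A \emph{density point} of a measurable set is a point at which it has Lebesgue density one.

\begin{lemma}\label{thin}
Let $p$ be a density point of a measurable set $A\subset\es$, let $x\in p^\perp$, and let $a\in\es\setminus\{\pm p\}$. For $q\in B(a,\rho)$, the points of $q^\perp\cap B(x,\rho)$ that are orthogonal to no point of $A$ lie in a set of length $o(\rho)$ as $\rho\to0$, uniformly in $q$.
\end{lemma}

\begin{proof}
We may replace $A$ by a Borel subset of the same measure. Let $E$ be the set of $u\in q^\perp\cap B(x,\rho)$ for which $u^\perp\cap A$ has length zero. Each circle $u^\perp$ passes through $\pm q$ and within distance $\rho$ of $p$. It therefore has an arc of length $\rho$ inside $B(p,2\rho)$. For small $\rho$, this cap stays at a fixed distance from $\pm q$. Integration in polar coordinates about $q$ gives
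\[
\operatorname{area}\bigl(B(p,2\rho)\setminus A\bigr)\ge c_0\,\rho\operatorname{length}(E),
\]
where $c_0>0$ depends only on $a$ and $p$. The left side is $o(\rho^2)$.
\end{proof}

\begin{claim}\label{three}
In a measurable orthogonal coloring, some great circle contains density points of three different classes.
\end{claim}

\begin{proof}
There is a finite subset of $\es$ with no orthogonal 3-coloring; see \cite[Section 1]{HL}. Rotating it at random shows that at least four classes, say $S_1,\dots,S_4$, have positive measure.

For a uniformly random quadruple $(p_1,\dots,p_4)$, the direction $v$ of $(p_1\times p_2)\times(p_3\times p_4)$ is uniformly distributed. So we can choose density points $p_i$ of $S_i$ for which $v$ is a density point of some class $S_j$. If $j\notin\{1,2\}$, take the great circle through $p_1,p_2,v$. Otherwise take the one through $p_3,p_4,v$.
\end{proof}

Suppose now that there is a measurable dense orthogonal coloring with at most five colors. By splitting off countable dense sets, we may assume that it has exactly five. By Claim \ref{three}, after renumbering, some circle $x^\perp$ contains density points $p_3,p_4,p_5$ of $S_3,S_4,S_5$. Put $z=p_5$, and complete $x,z$ to an orthonormal basis $x,y,z$.

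Choose pairwise non-orthogonal points $a\in x^\perp$, $b\in y^\perp$ and $c\in z^\perp$, with $a\notin\{\pm p_3,\pm p_4,\pm p_5\}$ and $b\ne\pm z$. For small $\rho$, use density to choose
\[
a_i\in S_i\cap B(a,\rho^2)\ \ (i=1,2),\qquad
b_j\in S_j\cap B(b,\rho^2)\ \ (j=3,4),\qquad
c_5\in S_5\cap B(c,\rho^2).
\]
For $u\in c_5^\perp$ near $z$, define the following eight points:
\begin{itemize}
\item $y_j$ is the point of $b_j^\perp$ near $y$ which is orthogonal to $u$;
\item $x_i$ is the point of $a_i^\perp$ near $x$ which is orthogonal to $u$;
\item $x_{ij}$ is the point of $a_i^\perp$ near $x$ which is orthogonal to $y_j$.
\end{itemize}
If $q\cdot q'\ne0$, then $u\mapsto(u\times q')/|u\times q'|$ is a diffeomorphism from $q^\perp$ onto $q'^\perp$. Hence the eight points are bi-Lipschitz functions of $u$, with constants independent of $\rho$. In particular, there is a fixed $\eta>0$ such that they remain within distance $\rho$ of $x$ or $y$, respectively, while $u$ runs over an arc of length $\eta\rho$.

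By Lemma \ref{thin}, the following holds for all $u$ in this arc outside a set of length $o(\rho)$. Each of the points $x_i,x_{ij}$ has neighbors of all the colors $3,4,5$, and each $y_j$ has a neighbor of color $5$. Fix such a point $u$.

The points $x_i$ and $x_{ij}$ are also orthogonal to $a_i\in S_i$, so they have the color $3-i$. Then $y_j$ has neighbors of the colors $1,2,5$ and $j$, so it has the color $7-j$. But now $u$ is orthogonal to $x_2,x_1,y_4,y_3,c_5$, which have the colors $1,2,3,4,5$. This contradiction proves Theorem \ref{meas}.

\section{Proof of Theorem \ref{plane} and Corollary \ref{planecor}}\label{Pplane}

\subsection{Four additional colors}
Identify the plane with $\CC$, so that $z$ and $w$ are adjacent when
\begin{equation}\label{edge}
(z-w)(\bar z-\bar w)=\delta^2\quad\text{for some }\delta\in D.
\end{equation}
Let $c\colon\CC\to\{1,\dots,m\}$ be the given coloring. Choose positive reals $r_1,\dots,r_m,t$ which are algebraically independent over $\QQ(D)$, and put $F=\QQ(i,D,r_1,\dots,r_m)$. On $F(t)$, the degree in $t$ defines a non-Archimedean absolute value $\nu$ which is trivial on $F$ and has $\nu(t)>1$. Extend $\nu$ to $\CC$, and let $\mm=\{z:\nu(z)<1\}$. This is a vector space over $\QQ$, and $\mm\cap F=\{0\}$.

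The elements $\delta^2/(r_j-r_l)$ of $F$, with $\delta\in D$ and $j<l$, are linearly independent over $\QQ$. Indeed, the rational functions $1/(r_j-r_l)$ have distinct poles, and the numbers $\delta^2$ are independent by assumption. So there is a $\QQ$-linear map $\lambda\colon\CC\to\QQ$ which vanishes on $\mm$ and equals $1$ on each of these elements. Define
\[
f(z)=\lfloor\lambda(tz)\rfloor\bmod2\ \in\{0,1\}.
\]
Color $z\in\CC$ by the first rule that applies.
\begin{enumerate}[(1)]
\item If $\nu(z-r_jt)<1$ and $\nu(\bar z-r_jt)<1$ for some $j$, use the color $j$.
\item If $\nu(\bar z-r_jt)\le1$ for $j=c(z)$, use the color $m+1+f(z)$.
\item If $\nu(z-r_jt)\le1$ for $j=c(z)$, use the color $m+3+f(\bar z)$.
\item Otherwise use the color $c(z)$.
\end{enumerate}
The index in rule (1) is unique, because $\nu(r_jt-r_lt)>1$ for $j\ne l$.

To see that the coloring is proper, let $z,w$ satisfy \eqref{edge}. Then $\nu(z-w)\,\nu(\bar z-\bar w)=1$. Suppose that both points have a color $j\le m$. If both fall under rule (1), both factors are less than $1$. If one falls under rule (1) and the other under rule (4), both factors exceed $1$. They cannot both fall under rule (4), since $c$ is proper.

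Suppose that both points fall under rule (2), and put $j=c(z)$ and $l=c(w)$. Then $j\ne l$ and $(\bar z-\bar w)/t\in r_j-r_l+\mm$. By \eqref{edge},
\[
t(z-w)\in\frac{\delta^2}{r_j-r_l}+\mm .
\]
Hence $\lambda(tz)-\lambda(tw)=\pm1$, and $f(z)\ne f(w)$. For rule (3), exchange the two factors in \eqref{edge}.

It remains to check density. The set $\Delta=t^{-2}\QQ(i)$ is dense in $\CC$. Adding an element of $\Delta$ to $z$ changes neither the inequalities in the rules nor the values $f(z)$ and $f(\bar z)$. Fix $\delta\in D$ and put $\gamma=\delta^2/((r_1-r_2)t)$. Adding $\gamma$ also preserves the inequalities, but it changes both $f(z)$ and $f(\bar z)$.

All points of $r_jt+\Delta$ have the color $j$. Inside $c^{-1}(j)$, the two sets $r_jt+1+\Delta$ and $r_jt+1+\gamma+\Delta$ fall under rule (2) and receive different colors. So the colors $1,\dots,m+2$ are dense.

For the last two colors, choose an integer $N>t$ and put $s=\sqrt{N/t-1}\in\RR$. We have $(s+i)(s-i)=N/t\in\mm$ and $\nu(2i)=1$. So one of the numbers $\zeta=s\pm i$ satisfies $\nu(\zeta)<1=\nu(\bar\zeta)$. Inside $c^{-1}(j)$, the sets $r_jt+\zeta/\bar\zeta+\Delta$ and $r_jt+\zeta/\bar\zeta+\gamma+\Delta$ then fall under rule (3) and receive different colors. This proves Theorem \ref{plane}.

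\subsection{Proof of Corollary \ref{planecor}}
We need the following consequence of Theorem \ref{fold}.

\begin{obs}\label{ratio}
Let $G\subset\RR^d$ be a finite non-empty set whose largest independent subset has $\alpha$ points. Then every regular dense proper coloring of $\RR^d$ has at least $d\,|G|/\alpha$ colors.
\end{obs}

\begin{proof}
The points lying in at least $d$ of the sets $U_1,\dots,U_k$ form a dense open set, which therefore contains a translate of $G$. Each $U_j$ contains at most $\alpha$ points of this translate, so $d\,|G|\le k\alpha$.
\end{proof}

For part (a), apply Theorem \ref{plane} to the classical hexagonal 7-coloring. D\'ucz and Varga \cite{DuV} proved that there is a finite unit distance graph in the plane with $\alpha<|G|/4$. Observation \ref{ratio} then gives $k>8$.

For part (b), let $b$ be large. A disk of diameter $b$ contains $(\pi/(2\sqrt3)+o(1))b^2$ points of the triangular lattice with spacing $1$. Perturb them to a set $G$ whose coordinates are algebraically independent and whose distances lie in $(0.99,\,b+1)$. Let $D$ be the set of these distances. Each squared distance contains a monomial in the coordinates that occurs in no other, so the squares are linearly independent over $\QQ$. All points of $G$ are adjacent to one another. By Observation \ref{ratio}, a regular dense proper coloring needs at least
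\[
2|G|=\bigl(\pi/\sqrt3+o(1)\bigr)b^2>1.81\,b^2
\]
colors.

Now tile the plane by regular hexagons of diameter $0.99$, assigning each boundary point to one of its tiles. Their centers form a lattice $\Gamma$ with spacing $h=0.99\sqrt3/2$. Put $n=\lceil(b+2)/h\rceil$, and color each tile by the class of its center in $\Gamma/n\Gamma$. Two points of the same color are at distance at most $0.99$ or more than $b+1$, so this coloring is proper. Theorem \ref{plane} gives a dense proper coloring with $k=n^2+4<1.37\,b^2$ colors. Since $1.81/1.37>1.3$, the proof is complete.

\section{Final remarks}\label{final}

\subsection{The value under the axiom of choice}
Theorem \ref{eight} determines the answer to the question of Holmsen and Lee for Borel colorings and in Solovay's model. We have not determined it in ZFC, where we prove only the upper bound six. By Theorems \ref{eight} and \ref{meas}, a coloring with fewer than six colors could be neither regular nor Lebesgue measurable.

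\begin{question}
Does ZFC prove that $\es$ has a dense orthogonal $5$-coloring? Is there a Lebesgue measurable dense orthogonal $6$-coloring?
\end{question}

\subsection{A single distance in the plane}
Corollary \ref{planecor}(b) separates regular from arbitrary dense colorings when many distances are forbidden. For one distance, the bounds in Corollary \ref{planecor}(a) do not give a separation.

\begin{question}
Does the least number of colors in a dense proper coloring of the unit distance graph of $\RR^2$ depend on the axiom of choice?
\end{question}

\end{document}
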